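\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand\N{\mathbb{N}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}

\title[Averages along equidistributed sequences]{A short proof of the upper bound for averages along equidistributed sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the upper bound of Chan, Koymans, Pagano and Sofos for averages of non-negative functions along equidistributed sequences. One pointwise inequality replaces the customary four cases, and only Mertens' estimates and Bonferroni's inequalities are quoted. The companion lower bound is shown to need a further hypothesis, under which it is proved.
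\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Sharp upper bounds for multiplicative functions on sparse sets of integers go back to Erd\H{o}s~\cite{Er}, who treated the divisor function at polynomial values. His method was adapted to well-distributed sequences by Wolke~\cite{Wo} and to short arithmetic progressions by Shiu~\cite{Sh}. For polynomials it was developed by Nair--Tenenbaum~\cite{NT}, Henriot~\cite{He} and La Bret\`eche--Tenenbaum~\cite{BT}. Recent variants are due to Wright~\cite{Wr} and Koymans--Smith~\cite[\S 3]{KS}.

Chan--Koymans--Pagano--Sofos~\cite{CKPS} gave a general form of the result, for weighted sums
$$\sum_{a\in\mathcal A}\chi(a)f(c_a)$$
in which the integers $c_a$ have an arbitrarily small positive level of distribution. Like Shiu, they split off the small prime factors of $c_a$ and then estimate four cases separately. We shall keep the splitting and dispense with the cases. Their main theorem is restated as Theorem~\ref{thm:upper} and proved in full, including the sieve, in \S\S\ref{s:lemmas}--\ref{s:upper}. Theorem~\ref{thm:lower} is a supplement on lower bounds.

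\subsection{The upper bound}
We begin by recalling the setting of~\cite{CKPS}.

\begin{definition}[Density functions]\label{def:density}
For $\kappa,\lambda_1,\lambda_2,B,K>0$, a multiplicative function $h:\N\to[0,\infty)$ belongs to $\mathcal D(\kappa,\lambda_1,\lambda_2,B,K)$ if
\begin{align}
\prod_{w\leq p<z}(1-h(p))^{-1}&\leq\Big(\frac{\log z}{\log w}\Big)^{\kappa}\Big(1+\frac K{\log w}\Big)&&(B<w<z),\label{eq:dim}\\
h(p^e)&\leq B/p&&(p>B,\ e\geq1),\label{eq:low}\\
h(p^e)&\leq p^{\lambda_2-e\lambda_1}&&(p\geq 2,\ e\geq1).\label{eq:high}
\end{align}
\end{definition}

\begin{definition}[A class of functions]\label{def:class}
For $A\geq1$ and $\epsilon,C>0$, a function $f:\N\to[0,\infty)$ belongs to $\mathcal M(A,\epsilon,C)$ if
$$f(mn)\leq f(m)\min\{A^{\Omega(n)},Cn^\epsilon\}\quad\text{whenever }\gcd(m,n)=1.$$
\end{definition}

Consider positive integers $c_a$ indexed by an infinite set $\mathcal A$. For $T\geq1$ let $\chi_T:\mathcal A\to[0,\infty)$ be finitely supported weights whose total mass tends to infinity with $T$, and put
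$$C_d(T):=\sum_{a\in\mathcal A,\ d\mid c_a}\chi_T(a).$$

\begin{definition}[Equidistributed sequences]\label{def:equi}
The sequence $(c_a)$ is \emph{equidistributed} if there are constants $\theta,\xi\in(0,1)$ and $\kappa,\lambda_1,\lambda_2,B,K>0$, and for each $T\geq 1$ a number $M=M(T)\geq1$ and a function $h_T\in\mathcal D(\kappa,\lambda_1,\lambda_2,B,K)$, such that
\begin{equation}\label{eq:equi}
C_d(T)=h_T(d)M\Bigg\{1+O\Bigg(\prod_{\substack{B<p\leq M\\p\nmid d}}(1-h_T(p))^2\Bigg)\Bigg\}+O(M^{1-\xi})
\end{equation}
uniformly for $T\geq1$ and $d\leq M^\theta$.
\end{definition}

The following is~\cite[Theorem~1.9]{CKPS}.

\begin{theorem}[The upper bound]\label{thm:upper}
Let $(c_a)$ be equidistributed, and suppose that there are constants $\alpha,\widetilde B>0$ with $c_a\leq\widetilde BM^\alpha$ whenever $\chi_T(a)>0$. Let $A>1$, and suppose that for each $\epsilon>0$ the function $f$ lies in $\mathcal M(A,\epsilon,C)$ for some $C>0$. Then for every $T\geq1$,
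$$\sum_{a\in\mathcal A}\chi_T(a)f(c_a)\ll M\prod_{B<p\leq M}(1-h_T(p))\sum_{d\leq M}f(d)h_T(d).$$
The implied constant depends at most on $\alpha,A,B,\widetilde B,\theta,\xi,\lambda_1,\lambda_2$, the function $f$ and the implied constants in~\eqref{eq:equi}.
\end{theorem}

\begin{remark}[The four cases]
Put $\sigma(z)=\min\{\epsilon,\log A/\log z\}$. Removing from $n$ all primes $p\geq z$ costs a factor $O(n^{\sigma(z)})$ when one bounds $f(n)$. On the other hand, if $\epsilon$ is small, then a large multiple of $\sigma(z)$ is an admissible exponent in Rankin's trick for the primes $p\leq z$. The point of our proof is that both statements hold all the way down to $z=2$, so the gain beats the loss for every $z$. This gives the pointwise bound of Lemma~\ref{lem:point}, which is then summed once. In particular, large prime powers and very smooth divisors, which are Cases (ii) and (iii) of~\cite{CKPS}, need no separate estimates.
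\end{remark}

\begin{remark}[The preliminary lemmas]
The proof in~\cite{CKPS} uses ten lemmas. Their Lemmas~2.2--2.7 bound a sum over smooth integers by completing it and later recovering a truncated sum. We never drop the truncation, and Lemmas~\ref{lem:local}--\ref{lem:weight} suffice. The convolution device in Lemma~\ref{lem:weight} is that of Nair--Tenenbaum~\cite{NT} and Henriot~\cite[\S4]{He}, applied here with unitary divisors. The sieve in Lemma~\ref{lem:sieve} is the Brun--Hooley sieve~\cite{Ho,FH}. The splitting in Lemma~\ref{lem:point} is a form of that of Erd\H{o}s, with primes counted with multiplicity as in Elsholtz--Tao~\cite{ET}.
\end{remark}

\begin{remark}[The assumptions]
The proof does not use~\eqref{eq:dim}. It requires $f\in\mathcal M(A,\epsilon,C)$ only for the value of $\epsilon$ in~\eqref{eq:constants}, and the implied constant depends on $f$ only through $A$ and the corresponding $C$.
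\end{remark}

\subsection{The lower bound}
The reverse inequality is stated in~\cite[Theorem~1.13]{CKPS}, with the product taken over all $p\leq M$, under two more assumptions:
\begin{itemize}
\item[(a)] $f$ is multiplicative and $\inf\{f(m):\Omega(m)\leq L\}>0$ for every $L\geq 1$;
\item[(b)] the first $O$ in~\eqref{eq:equi} can be replaced by $o$ as $T\to\infty$, uniformly in $d$.
\end{itemize}
These assumptions are not sufficient.

\begin{example}
Take $\mathcal A=\N$, $\chi_T=\mathbf 1_{[1,T]}$, $c_n=n^2$, $M=T$ and $f=1$. Then $C_d(T)=h(d)T+O(1)$, where $h(p^e)=p^{-\lceil e/2\rceil}$, and all the assumptions hold. For square-free $m$ we have $h(mr^2)=1/(mr)$, so taking $m,r\leq T^{1/3}$ gives $\sum_{d\leq T}h(d)\gg(\log T)^2$. The reverse inequality would therefore imply $T\gg T\log T$.
\end{example}

The remedy is to add a condition that already appears in~\cite[Lemma~2.11]{CKPS}.

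\begin{theorem}[The lower bound]\label{thm:lower}
In the setting of Theorem~\ref{thm:upper}, assume \textup{(a)}, \textup{(b)} and that
\begin{equation}\label{eq:extra}
h_T(p^e)\ll p^{-2}\quad\text{uniformly in $T$, $p$ and $e\geq2$}.
\end{equation}
Then for all sufficiently large $T$,
$$\sum_{a\in\mathcal A}\chi_T(a)f(c_a)\gg M\prod_{B<p\leq M}(1-h_T(p))\sum_{d\leq M}f(d)h_T(d).$$
\end{theorem}

\begin{notation}
The letter $p$ denotes a prime. The functions $\Omega(n)$ and $\omega(n)$ count the prime factors of $n$ with and without multiplicity. The greatest and least of these factors are $P^+(n)$ and $P^-(n)$, where $P^+(1)=1$ and $P^-(1)=\infty$. We omit $T$ from $\chi_T,h_T,C_d(T)$ and write
$$S:=\sum_{a\in\mathcal A}\chi(a)f(c_a),\qquad V:=\prod_{B<p\leq M}(1-h(p)),\qquad F:=\sum_{d\leq M}f(d)h(d),$$
so that Theorem~\ref{thm:upper} reads $S\ll MVF$. In \S\S\ref{s:lemmas}--\ref{s:upper} implied constants have the dependence allowed in that theorem. The other recurring symbols are listed below.
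\begin{center}
\begin{tabular}{|l|l|}\hline
\texttt{Symbols}&\texttt{Defined in}\\\hline
$\eta,k,\epsilon,E$&Equation~\eqref{eq:constants}\\\hline
$\sigma(z),s(z),H,\rho$&Equations~\eqref{eq:sigma}--\eqref{eq:H}\\\hline
$N(r,z)$&Lemma~\ref{lem:sieve}\\\hline
$Z,\mathcal Q,z_q$&\S\ref{s:start}\\\hline
\end{tabular}
\end{center}
\end{notation}

\section{Preliminary lemmas}\label{s:lemmas}
This section contains three lemmas, which enter the proof as shown.
\begin{center}
\begin{tikzpicture}[every node/.style={draw,rounded corners}]
\node (a) at (0,0) {Lem.~\ref{lem:local}};
\node (b) at (3,0) {Lem.~\ref{lem:weight}};
\node (t) at (6,0) {Th.~\ref{thm:upper}};
\node (c) at (9,0.5) {Lem.~\ref{lem:sieve}};
\node (d) at (9,-0.5) {Lem.~\ref{lem:point}};
\draw[->] (a)--(b);\draw[->] (b)--(t);\draw[->] (c)--(t);\draw[->] (d)--(t);
\draw[->] (a) to[bend left=22] (t);
\end{tikzpicture}
\end{center}
Fix the constants
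\begin{equation}\label{eq:constants}
\eta:=\frac{\min\{\theta,\xi\}}{20},\qquad k:=\frac{\alpha+1}{\eta},\qquad \epsilon:=\frac{\min\{1,\lambda_1\}}{2(k+2)},\qquad E:=\Big\lceil\frac{2(1+\lambda_2)}{\lambda_1}\Big\rceil,
\end{equation}
and choose $C$ with $f\in\mathcal M(A,\epsilon,C)$. For real $z\geq2$ let
\begin{equation}\label{eq:sigma}
\sigma(z):=\min\Big\{\epsilon,\frac{\log A}{\log z}\Big\},\qquad s(z):=(k+1)\sigma(z).
\end{equation}
Define a completely multiplicative function $H$ and a multiplicative function $\rho$ by
\begin{equation}\label{eq:H}
H(p):=p^{\sigma(p)}=\min\{p^\epsilon,A\},\qquad \rho(n):=\prod_{p\mid n,\ p>B}(1-h(p))^{-1}.
\end{equation}
Applying Definition~\ref{def:class} twice, to the part of $n$ composed of primes with $p^\epsilon\leq A$ and to the remaining part, we get
\begin{equation}\label{eq:sub}
f(mn)\leq Cf(m)H(n)\quad\text{whenever }\gcd(m,n)=1.
\end{equation}
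We use Mertens' estimates in the form $\sum_{p\leq x}(\log p)/p\ll\log x$ and $\sum_{w\leq p\leq x}1/p\leq\log(\log x/\log w)+O(1)$, where $1<w\leq x$. By~\eqref{eq:low} we have $1\leq\rho(p)\leq1+B/p+O(p^{-2})$, and hence
\begin{equation}\label{eq:mertens}
\prod_{w\leq p\leq x}\rho(p)\ll\Big(\frac{\log x}{\log w}\Big)^B\qquad(1<w\leq x).
\end{equation}

\begin{lemma}\label{lem:local}
For every prime $p$ we have $\sum_{e\geq1}e\,h(p^e)H(p)^{(k+2)e}\ll1/p$.
\end{lemma}

\begin{proof}
We have $h(p^e)\ll1/p$, by~\eqref{eq:low} if $p>B$ and by~\eqref{eq:high} otherwise. Since $H(p)\leq A$, this deals with the terms $e<E$. Since $H(p)^{k+2}\leq p^{\lambda_1/2}$, the term $e=E+j$ is at most $e\,p^{\lambda_2-e\lambda_1/2}\leq(E+j)2^{-j\lambda_1/2}/p$, and we may sum this over $j\geq0$.
\end{proof}

The next lemma removes the weights coming from the sieve and from Rankin's trick at the same time.

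\begin{lemma}\label{lem:weight}
Uniformly for $z\geq2$ we have
$$\sum_{d\leq M,\ P^+(d)<z}f(d)h(d)\rho(d)d^{s(z)}\ll F.$$
\end{lemma}

\begin{proof}
Write $s=s(z)$ and let $\psi$ be multiplicative with $\psi(p^e)=\rho(p)p^{es}-1\geq0$. Then
$$\rho(d)d^s=\prod_{p^e\|d}(1+\psi(p^e))=\sum_{mn=d,\ \gcd(m,n)=1}\psi(n).$$
Insert this and apply~\eqref{eq:sub}. As $m\leq M$ and $P^+(n)<z$, the sum in the lemma is at most
\begin{equation}\label{eq:euler}
CF\prod_{p<z}\Big(1+\sum_{e\geq1}H(p)^eh(p^e)\psi(p^e)\Big).
\end{equation}
For $p<z$ we have $p^s\leq H(p)^{k+1}$, because $\sigma$ is non-increasing. Using $1-p^{-es}\leq es\log p$ and $s\ll1/\log z$, we find that
$$\psi(p^e)\leq p^{es}\big(\rho(p)-1+es\log p\big)\ll e\,H(p)^{(k+1)e}\Big(\frac1p+\frac{\log p}{\log z}\Big).$$
By Lemma~\ref{lem:local}, the logarithm of the product in~\eqref{eq:euler} is therefore
\[\ll\sum_{p<z}\Big(\frac1{p^2}+\frac{\log p}{p\log z}\Big)\ll1.\qedhere\]
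\end{proof}

The last lemma is a standard upper bound sieve, which we prove for completeness.

\begin{lemma}\label{lem:sieve}
Let $z\geq2$ and $r\in\N$ satisfy $rz^8\leq M^\theta$, and let $P$ be the product of the primes in $(B,z)$ not dividing $r$. Then
$$N(r,z):=\sum_{\substack{a\in\mathcal A,\ r\mid c_a\\\gcd(c_a,P)=1}}\chi(a)\ll MVh(r)\rho(r)\Big(\frac{\log M}{\log z}\Big)^B+z^8M^{1-\xi}.$$
\end{lemma}

\begin{proof}
For $j\geq1$ let $P_j$ be the product of the primes $p\mid P$ with $z^{2^{-j}}\leq p<z^{2^{1-j}}$. Put $W_j=\prod_{p\mid P_j}(1-h(p))$ and $W=\prod_jW_j$. By~\eqref{eq:mertens} there is a constant $L$ with $\sum_{p\mid P_j}h(p)\leq-\log W_j\leq L$ for all $j$. Define $\mu^+(m)=\mu(m)$ if $m\mid P$ and $\omega(\gcd(m,P_j))\leq2j$ for all $j$, and $\mu^+(m)=0$ otherwise. Since $\sum_j2j\cdot2^{1-j}=8$, this function is supported on $m\leq z^8$.

If $g$ is multiplicative and $0\leq g(p)\leq1$ for $p\mid P$, then Bonferroni's inequalities give
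$$0\leq\sum_{\substack{m\mid P_j\\\omega(m)\leq2j}}\mu(m)g(m)-\prod_{p\mid P_j}(1-g(p))\leq\frac1{(2j+1)!}\Big(\sum_{p\mid P_j}g(p)\Big)^{2j+1}.$$
Take first $g(m)=\mathbf 1_{m\mid c_a}$ and then $g=h$. Multiplying over $j$ yields
$$\mathbf 1_{\gcd(c_a,P)=1}\leq\sum_{m\mid c_a}\mu^+(m),\qquad\sum_m\mu^+(m)h(m)\leq W\prod_{j\geq1}\Big(1+\frac{\exp(L)L^{2j+1}}{(2j+1)!}\Big)\ll W.$$
Thus $N(r,z)\leq\sum_m\mu^+(m)C_{rm}$, and we insert~\eqref{eq:equi}. Its first error term is controlled by
\begin{equation}\label{eq:relative}
\sum_{m\mid P}h(m)\prod_{p\mid P/m}(1-h(p))^2=\prod_{p\mid P}\big(1-h(p)+h(p)^2\big)\ll\prod_{p\mid P}(1-h(p)).
\end{equation}
Hence $N(r,z)\ll Mh(r)W+z^8M^{1-\xi}$. Finally, $W\leq V\rho(r)\prod_{z\leq p\leq M}\rho(p)$, and~\eqref{eq:mertens} completes the proof.
\end{proof}

\section{The upper bound}\label{s:upper}

\subsection{Start of the proof}\label{s:start}
Let $Z:=M^\eta$ and note that $F\geq f(1)$. If $M$ is bounded, then $f(c_a)\ll f(1)$ on the support of $\chi$, while $C_1\ll1$ and $V\gg1$, so the theorem holds. We may therefore assume that $Z\geq2$ and $M\geq\widetilde B$. Then $c_a\leq M^{\alpha+1}=Z^k$ whenever $\chi(a)>0$.

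Let $\mathcal Q$ consist of $1$ and the prime powers $p^e$ with $p<Z$ and $e\geq1$. For $q\in\mathcal Q$ define $z_q\in[2,Z]$ by $z_1:=Z$ and $z_{p^e}:=p$.

\subsection{A pointwise bound}
The plan is to bound $f(n)$ in terms of a divisor $dq$ of $n$ that is small enough for the sieve.

\begin{lemma}\label{lem:point}
For every positive integer $n\leq Z^k$ there are $d\in\N$ and $q\in\mathcal Q$ such that, with $z=z_q$,
\begin{equation}\label{eq:split}
dq\mid n,\qquad P^+(d)<z\leq P^-(n/d),\qquad Z/z\leq dq\leq Z^2
\end{equation}
and
$$f(n)\ll f(d)(dq)^{s(z)}\Big(\frac{\log z}{\log Z}\Big)^{B+1}.$$
\end{lemma}

\begin{proof}
List the prime factors of $n$ below $Z$ in non-decreasing order, with multiplicity. Multiply them one at a time, stopping as soon as the product exceeds $Z$. If we stop at the prime $p$, write the product as $dq$, where $q$ is a power of $p$ and $P^+(d)<p$. If the product never exceeds $Z$, let $d$ be the whole product and let $q=1$. Either way~\eqref{eq:split} holds.

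Write $\sigma=\sigma(z)$ and $s=s(z)$. For $p\geq z$ we have $H(p)\leq p^\sigma$, so $H(n/d)\leq Z^{k\sigma}=Z^{s-\sigma}$. Moreover, $Z^s\leq(dqz)^s\leq A^{k+1}(dq)^s$. Hence~\eqref{eq:sub} gives
$$f(n)\ll f(d)(dq)^sZ^{-\sigma}.$$
With $u=\log Z/\log z$, it remains to observe that $Z^\sigma=(z^\sigma)^u\geq\min\{2^\epsilon,A\}^u\gg u^{B+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
Apply Lemma~\ref{lem:point} to each $c_a$ with $\chi(a)>0$. By~\eqref{eq:split}, the indices $a$ that produce a given pair $(d,q)$ are all counted by $N(dq,z_q)$. Thus
$$S\ll\sum_{q\in\mathcal Q}\Big(\frac{\log z_q}{\log Z}\Big)^{B+1}\sum_{\substack{d\leq Z^2/q\\P^+(d)<z_q}}f(d)(dq)^{s(z_q)}N(dq,z_q).$$
Lemma~\ref{lem:sieve} is applicable because $dqz_q^8\leq Z^{10}\leq M^\theta$.

There are at most $Z^4$ pairs $(d,q)$, and each has $f(d)(dq)^{s(z_q)}\ll f(1)(dq)^{(k+2)\epsilon}\leq f(1)Z$. The second term in Lemma~\ref{lem:sieve} therefore contributes
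$$\ll f(1)Z^{13}M^{1-\xi}\leq FM^{1-\xi/3}\ll MVF,$$
since $V\gg(\log M)^{-B}$ by~\eqref{eq:mertens}.

For the first term, note that $\gcd(d,q)=1$, $\rho(q)\ll1$ and $\log M\ll\log Z$. Its contribution is thus
$$\ll MV\sum_{q\in\mathcal Q}h(q)q^{s(z_q)}\frac{\log z_q}{\log Z}\sum_{\substack{d\leq M\\P^+(d)<z_q}}f(d)h(d)\rho(d)d^{s(z_q)}.$$
The sum over $d$ is $O(F)$ by Lemma~\ref{lem:weight}. By Lemma~\ref{lem:local}, the remaining sum over $q$ is
$$1+\sum_{p<Z}\frac{\log p}{\log Z}\sum_{e\geq1}h(p^e)H(p)^{(k+1)e}\ll1+\frac1{\log Z}\sum_{p<Z}\frac{\log p}p\ll1.$$
This proves that $S\ll MVF$.\qed

\section{The lower bound}\label{s:lower}
We now prove Theorem~\ref{thm:lower}; nothing in this section is needed for the upper bound. Implied constants may now also depend on the data in (a) and~\eqref{eq:extra}. Since $C_1\ll M$, we have $M\to\infty$ as $T\to\infty$. Let $Z=M^\eta$ and $z=Z^v$, where $v\in(0,1)$ is a small constant.

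We quote the fundamental lemma of the sieve~\cite[Lemma~6.8]{FI}, whose dimension hypothesis is supplied by~\eqref{eq:mertens}, in the following form. If $v$ is small enough in terms of $B$ and $P$ is a product of distinct primes in $(B,z)$, then there is a function $\mu^-:\N\to[-1,1]$, supported on the divisors $m\leq Z$ of $P$, such that
$$\sum_{m\mid n}\mu^-(m)\leq\mathbf 1_{\gcd(n,P)=1}\quad(n\in\N),\qquad\sum_m\mu^-(m)h(m)\geq\frac12\prod_{p\mid P}(1-h(p)).$$

Put $Q=\prod_{p\leq B}p$ and $W=\prod_{B<p<z}(1-h(p))\geq V$. Let $R$ be the product of the primes in $(B,z)$ with $h(p)\geq h(p^2)$, and for $d\mid R$ set $g_\pm(d)=\prod_{p\mid d}(h(p)\pm h(p^2))$. Given $d\mid R$ with $d\leq Z$, let $P$ be the product of the primes in $(B,z)$ not dividing $d$. Let $N_d$ be the total weight of those $a$ for which
$$p\,\|\,c_a\ \text{ for all }p\mid d,\qquad\gcd(c_a,P)=1,\qquad p^E\nmid c_a\ \text{ for all }p\mid Q.$$
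Each $a$ is counted for at most one $d$. If it is counted and $\chi(a)>0$, then $\gcd(d,c_a/d)=1$ and $\Omega(c_a/d)\leq EB+k/v$. Hence (a) gives $S\gg\sum_df(d)N_d$. Inclusion--exclusion and the sieve give
$$N_d\geq\sum_{t\mid Q}\sum_{\ell\mid d}\sum_{m\mid P}\mu(t)\mu(\ell)\mu^-(m)C_{t^Ed\ell m}.$$
For large $T$ the moduli are at most $Q^EZ^3\leq M^\theta$. Also $h(p^E)\leq p^{-2}$ by~\eqref{eq:high}, so that $\prod_{p\mid Q}(1-h(p^E))\geq1/2$. Using (b) and~\eqref{eq:relative}, we obtain, uniformly in $d$,
\begin{equation}\label{eq:Nd}
N_d\geq\tfrac14MWg_-(d)-o\big(MW\rho(d)g_+(d)\big)-O(Z^2M^{1-\xi}).
\end{equation}

Give each divisor $d$ of $R$ the mass $f(d)g_-(d)$. The mean of $\log d$ with respect to these masses is at most $\sum_{p\mid R}f(p)g_-(p)\log p\leq AB\sum_{p<z}(\log p)/p$. We fix $v$ so small that this is at most $\frac12\log Z$. By Markov's inequality, at least half of the total mass then lies on $d\leq Z$.

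Let $G=\exp\big(\sum_{p\leq M}f(p)h(p)\big)\geq1$. The primes $p\leq M$ not dividing $R$ contribute $O(1)$ to the sum, since those in $(B,z)$ have $h(p)\ll p^{-2}$ by~\eqref{eq:extra}. For $p\mid R$, both $g_-(p)$ and $\rho(p)g_+(p)$ equal $h(p)+O(p^{-2})$. Therefore
$$\sum_{d\mid R}f(d)g_-(d)\asymp G\asymp\sum_{d\mid R}f(d)\rho(d)g_+(d).$$
Multiply~\eqref{eq:Nd} by $f(d)$ and sum over $d\mid R$ with $d\leq Z$. The main terms give $\gg MWG$, and the error terms give $o(MWG)+O(Z^4M^{1-\xi})=o(MWG)$. Thus $S\gg MVG$ for large $T$.

Finally, $\sum_{e\geq2}f(p^e)h(p^e)\ll p^{-2}$. This follows from~\eqref{eq:extra} and $f(p^e)\leq A^e$ for $e<2E$, and from~\eqref{eq:high} and $f(p^e)\leq Cp^{e\lambda_1/2}$ for $e\geq2E$. Consequently
$$F\leq\prod_{p\leq M}\big(1+f(p)h(p)+O(p^{-2})\big)\ll G,$$
and $S\gg MVF$ follows.\qed

\end{document}
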